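\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\newcommand{\PCAO}{\textsc{PCA with Outliers}\xspace}
\newcommand{\RSR}{\textsc{Robust Subspace Recovery}\xspace}
\newcommand{\Sel}{\textsc{Real Selection}\xspace}
\newcommand{\Cnt}{\textsc{Real Counting}\xspace}
\newcommand{\LP}{\textsc{List Positivity}\xspace}
\newcommand{\MS}{\textsc{MaxSAT}\xspace}
\newcommand{\LMS}{\textsc{Log-MaxSAT}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
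\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\newcommand{\defproblem}[3]{\begin{center}\fbox{\begin{minipage}{0.93\linewidth}
#1\\[3pt]
\begin{tabular}{@{}p{0.08\linewidth}p{0.87\linewidth}@{}}
\emph{Input:} & #2\\ \emph{Task:} & #3
\end{tabular}\end{minipage}}\end{center}}

\title{PCA with Outliers Is Equivalent to MaxSAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
PCA with outliers asks to discard $k$ out of $n$ points in $\R^d$ so that an $r$-dimensional subspace fits the others as well as possible. The problem is solvable in time $n^{\Oh(d^2)}$ and is W[1]-hard parameterized by $d$. We give a condition that is both necessary and sufficient for removing the dimension from the exponent. On inputs whose entries occupy a bounded number of machine words, the problem is fixed-parameter tractable in $d$ \emph{if and only if} MaxSAT with $\nu$ variables and clauses of arbitrary width is solvable in time $2^{o(\nu)}$ times a polynomial. The same condition governs approximation within any ratio. The main step is a reduction from geometry back to MaxSAT. It applies to every problem that asks for boundedly many real parameters and evaluates them by sums over the points they select. Thus PCA with outliers is complete for a class containing $k$-means, least trimmed squares, halfspace depth, and the training of ReLU networks of bounded size. For entries of unrestricted length, we prove a randomized version of the equivalence for the zero-error problem, and we show that approximation schemes for PCA with outliers are equivalent to exact algorithms for halfspace depth.
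\end{abstract}

\section{Introduction}

\noindent\textbf{Problem statement and motivation.}
Principal component analysis (PCA) fits a low-dimensional subspace to data by least squares, so a single bad observation can ruin the fit. The natural remedy is to let the fit ignore some observations. Fomin, Golovach, Panolan, and Simonov~\cite{FGPS} studied the resulting optimization problem.

\defproblem{\PCAO}{A matrix $M\in\Z^{n\times d}$ and integers $r\le d$ and $k\le n$.}{Minimize $\|M-L-S\|_F^2$ over real matrices $L$ of rank at most $r$ and real matrices $S$ with at most $k$ non-zero rows.}

We write $\Opt(M,r,k)$ for the minimum. It is the least total squared distance from $n-k$ rows of $M$ to an $r$-dimensional subspace. To solve the problem exactly means to find an optimal set of $k$ outliers, after which only ordinary PCA remains. Deciding whether $\Opt(M,r,k)=0$ is known as \RSR.

Like many problems in robust statistics and clustering, \PCAO can be solved by enumerating the cells of an arrangement, and this puts the dimension in the exponent of the running time. The basic question is whether it has to be there, or whether the problem is \emph{fixed-parameter tractable} (FPT), that is, solvable in time $f(d)N^{\Oh(1)}$ on inputs of length $N$. A hardness proof answers half of this question. It names a consequence of a fast algorithm, but it does not say what would suffice to obtain one. We answer both halves with the same condition.

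\medskip
\noindent\textbf{Related work.}
Fomin et al.~\cite{FGPS} reduced \PCAO to $n^{\Oh(d^2)}$ instances of PCA. They also showed that constant-factor approximation is W[1]-hard in $d$, and is impossible in time $f(d)N^{o(d)}$ under the Exponential Time Hypothesis (ETH)~\cite{IPZ}. Dahiya et al.~\cite{DFPS} considered further parameters and approximation algorithms. Hardt and Moitra~\cite{HM} studied \RSR in unbounded dimension.

W[1]-hardness in the dimension is also known for maximum feasible subsystem~\cite{GKRW} and for training and verifying ReLU networks~\cite{FHN,FGHS}, among other problems. These results reduce \textsc{Clique} to geometry, and we are not aware of a matching reduction in the other direction. Membership in W[1] is not evident, because checking a candidate hyperplane involves counting over all $n$ points.

The choice of hypothesis has recently become pressing. In October 2026, OpenAI reported a subexponential algorithm for 3-SAT~\cite{OpenAI}, which leaves lower bounds based on ETH without support. The consequences and possible replacements are discussed in~\cite{KPSXZ,MIT,Molter}. The new algorithms solve CNF formulas of length $N$ in time $2^{\Oh(N/\sqrt{\log N})}$, see~\cite{MIT}, which gives nothing for the long formulas considered here. Our proofs do not depend on the status of ETH.

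Several of our tools come from the study of threshold circuits. Truncating coefficients to turn an inequality into equations goes back to Goldmann, H{\aa}stad, and Razborov~\cite{GHR} and to Hansen and Podolskii~\cite{HP}. Hashing equations modulo a prime and merging them by squaring are standard; see Chen~\cite{Chen18}, who also relates threshold circuits to \MS. Encoding short blocks of bits by indicator vectors is used by Chen and Williams~\cite{CW}. Reductions from Boolean vectors to integer vectors of low dimension were developed by Williams~\cite{Williams}, Chen~\cite{Chen20}, and Saha, Xu, and Ye~\cite{SXY}. The last of these reaches constant dimension using algebraic number theory. We need only a signed, approximate version, and obtain it in the spirit of classical interpolation on lacunary sequences~\cite{GH}.

\medskip
\noindent\textbf{Our results.}
In \MS we are given a CNF formula with $\nu$ variables and an integer $t$, and ask whether some assignment satisfies at least $t$ clauses. Clauses may have any width and may be repeated. We call \MS \emph{subexponential} if it is solvable in time $2^{o(\nu)}N^{\Oh(1)}$. The \emph{precision} of a numerical input of length $N$ is the least positive integer $\beta$ such that all its numbers have absolute value at most $N^\beta$. In other words, a number occupies $\Oh(\beta)$ machine words.

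Our main result (Corollary~\ref{cor:equiv}) is that
\begin{center}
\emph{\PCAO is FPT in $d+\beta$ if and only if \MS is subexponential.}
\end{center}
The ``only if'' direction holds already for \RSR with $\beta=1$ and at most $1\%$ outliers. Consequently, an FPT approximation with any ratio would give an exact FPT algorithm. The ``if'' direction holds for a much more general problem. All formulas below are first-order formulas over the ordered field $\R$ with integer coefficients.

\defproblem{\Sel}{Formulas $\phi_1(x,a),\dots,\phi_s(x,a)$ and $\Psi(x,S_1,\dots,S_s,c)$ of total length $\ell$, integer vectors $a_1,\dots,a_n$ and $c$, and integer weights $w_{ij}$.}{Decide whether some real vector $x$ satisfies $\Psi(x,S_1(x),\dots,S_s(x),c)$, where $S_j(x)$ is the sum of $w_{ij}$ over all $i$ such that $\phi_j(x,a_i)$ holds.}

We call the case where all weights equal $1$ \Cnt. It includes halfspace (Tukey) depth, maximum feasible subsystem, and the minimum volume ellipsoid covering a given number of points. Taking monomials of the points as weights expresses every piecewise polynomial loss. For $k$-means, for instance, $x$ lists the centers, the formulas say which center is the first nearest one, and the weights are $1$, the coordinates, and the squared norm. Least trimmed squares and the training of a ReLU network of bounded size under the squared loss are expressed similarly. We show that \Sel, parameterized by $\ell+\beta$, is FPT exactly when \PCAO is.

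We also obtain two equivalences with no restriction on precision. First, \RSR has a randomized FPT algorithm in the rank $r$ alone if and only if \MS has a randomized subexponential algorithm (Theorem~\ref{thm:rsr}). Second, \PCAO can be $(1+\varepsilon)$-approximated in time $f(d)(N/\varepsilon)^{\Oh(1)}$ if and only if halfspace depth is FPT, and if and only if \Cnt is FPT (Theorem~\ref{thm:long}).

Our reductions increase the parameter substantially, so they do not determine the best exponent in a bound of the form $N^{g(d)}$. We also leave open whether subexponential \MS suffices to solve \PCAO exactly when the precision is unrestricted.

\section{Algorithm from subexponential MaxSAT}\label{sec:alg}

\subsection{Preliminaries}

Throughout, $N\ge2$ is the length of the input and $\kappa$ is the parameter. The notation $\Oh_\kappa(\cdot)$ hides a computable function of $\kappa$, while $\Oh(1)$ is an absolute constant. An integer is \emph{small} if its absolute value is $\Oh_\kappa(N^{\Oh(1)})$, and \emph{short} if its absolute value is $N^{\Oh_\kappa(1)}$. An FPT algorithm can write small numbers in unary, and short numbers have $\Oh_\kappa(\log N)$ bits. By padding, we may replace $N$ by any larger small number, and we assume that reductions never shorten their input. We write $[E]\in\{0,1\}$ for the truth value of $E$, take $\log$ to base $2$, and put $\chi(z)=\exp(2\pi\sqrt{-1}\,z)$.

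Formally, \MS is subexponential if there are a computable function $g$ and an algorithm that, given an instance and an integer $j\ge1$, runs in time $g(j)2^{\nu/j}N^{\Oh(1)}$. Let \LMS be \MS parameterized by $\lceil\nu/\log N\rceil$. The following observation is standard, see~\cite[Chapter 16]{FG}.

\begin{proposition}\label{prop:mini}
\MS is subexponential if and only if \LMS is FPT. The same holds for randomized algorithms.
\end{proposition}
\begin{proof}
In one direction take $j=\lceil\nu/\log N\rceil$. In the other, given an algorithm with running time $f(\kappa)N^c$, pad the formula to length at least $2^{\nu/(cj)}$. The parameter becomes at most $cj$.
\end{proof}

\begin{proposition}[Tarski, see~\cite{BPR}]\label{prop:qe}
There is an algorithm that converts a first-order formula over $\R$ into an equivalent Boolean combination of sign conditions on integer polynomials in its free variables.
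\end{proposition}

The next estimate is used in both directions of the equivalence.

\begin{lemma}\label{lem:tail}
Given $\kappa\ge1$, one can compute a rational $\gamma>0$ and a power of two $B\ge16$ such that, for every $\nu$, at most $2^{\nu/\kappa}$ sets $S\subseteq\{1,\dots,\nu\}$ have $|S|\le\gamma\nu$, and
\[\sum_{|S|>\gamma\nu}(4/B)^{|S|}\le2^{-\nu}.\]
\end{lemma}
\begin{proof}
Choose $\gamma=1/g$ with an integer $g\ge2$ so that the binary entropy of $\gamma$ is at most $1/\kappa$. This gives the first bound. For $B=4^{g+1}$ the sum is at most $2^\nu(4/B)^{\gamma\nu}=2^{-\nu}$.
\end{proof}

\subsection{Algorithm}

We first replace the real unknowns by a finite choice.

\defproblem{\LP}{A set $\cL\subset\Z$, a multiset of polynomials $P_1,\dots,P_m\in\Z[\xi_1,\dots,\xi_K]$, and an integer $t$.}{Decide whether some $\xi\in\cL^K$ satisfies $P_i(\xi)>0$ for at least $t$ indices $i$.}

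In all our instances, $K$ and the degrees are $\Oh_\kappa(1)$. We may assume $0\le t\le m$.

\begin{lemma}\label{lem:list}
An instance of \Sel with $\ell\le\kappa$ and $|w_{ij}|\le N^\kappa$ can be transformed in time $\Oh_\kappa(N^{\Oh(1)})$ into an equivalent instance of \LP. If all input numbers are short, so are all output numbers.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:qe}, the truth values of all $\phi_j(x,a)$ are determined by the signs of $\Oh_\kappa(1)$ polynomials $Q_h(x,a)$. Let $y(x)\in\R^E$, with $2\le E=\Oh_\kappa(1)$, list the monomials in $x$ up to a sufficiently large degree. Then $Q_h(x,a_i)=\langle y(x),b_{ih}\rangle$ for integer vectors $b_{ih}$. Let $\cB$ consist of these vectors and the standard basis of $\R^E$.

Call $z_1,\dots,z_E\in\R^E$ \emph{coherent} if no $b\in\cB$ has a positive inner product with one of them and a negative inner product with another. If they are coherent and $y=\sum_e\tau_ez_e$ with all $\tau_e>0$, then
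\begin{equation}\label{eq:signs}
\sign\langle y,b\rangle=\sign\langle z_1+\dots+z_E,b\rangle\qquad\text{for all }b\in\cB.
\end{equation}
For a given $y$, consider the polyhedral cone of all $z$ with $\sign\langle z,b\rangle\in\{0,\sign\langle y,b\rangle\}$ for every $b\in\cB$. It contains $y$, and it is pointed because $\cB$ contains a basis. By Carath\'eodory's theorem, $y$ is a positive combination of at most $E$ generators of its extreme rays, and these are coherent. Each extreme ray is orthogonal to $E-1$ independent vectors of $\cB$. So it is generated by their cross product, the vector of signed maximal minors, or by its negative.

Let $\cL$ consist of all entries of vectors in $\cB$, their negatives, and all integers of absolute value at most $N^2$. Padding with zero vectors, we see that every $y$ is a positive combination of coherent $z_1,\dots,z_E$, each the cross product of an $(E-1)\times E$ matrix over $\cL$. The entries of these matrices are our first unknowns, so the $z_e$ are polynomials in $\xi$. Let $\phi_{ij}(\xi)\in\{0,1\}$ be the value of $\phi_j(x,a_i)$ computed from the right-hand sides of~\eqref{eq:signs}.

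Write $w_{ij}=\sum_{g=0}^{\kappa}w_{ijg}N^g$ with integers $|w_{ijg}|<N$, and introduce further unknowns $\sigma_{jg}$. By~\eqref{eq:signs}, the input is a yes-instance if and only if the unknowns can be chosen in $\cL$ so that
\begin{itemize}
\item[(a)] $z_1,\dots,z_E$ are coherent;
\item[(b)] $\sigma_{jg}=\sum_iw_{ijg}\phi_{ij}(\xi)$ for all $j$ and $g$;
\item[(c)] there are a real $x$ and $\tau_1,\dots,\tau_E>0$ such that $y(x)=\sum_e\tau_ez_e$ and $\Psi(x,S_1,\dots,S_s,c)$ holds for $S_j=\sum_g\sigma_{jg}N^g$.
\end{itemize}

A \emph{test} is a $0/1$-valued function of the signs of $\Oh_\kappa(1)$ integer polynomials in $\xi$ of degree $\Oh_\kappa(1)$. Each $\phi_{ij}$ is a test, and so is the failure of (a) at a fixed $b$. The failure of (c) is a test by Proposition~\ref{prop:qe}, applied with $c$ and $N$ as free variables. Define
\begin{multline*}
\Pi(\xi)=\sum_{b\in\cB}[\text{(a) fails at }b]+[\text{(c) fails}]+\sum_{j,g}[\sigma_{jg}^2>N^4]\\
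+\sum_{j,g}\Big(\sum_{|\alpha|\le N^2}\alpha[\sigma_{jg}=\alpha]-\sum_iw_{ijg}\phi_{ij}(\xi)\Big)^2 .
\end{multline*}
This function is non-negative and vanishes exactly when (a)--(c) hold. A product of two tests is a test. Hence $\Pi$ is a linear combination of a small number of tests with small integer coefficients.

For a sign $s$, the indicators of $s=1$, $s=-1$, and $s=0$ are $(s^2+s)/2$, $(s^2-s)/2$, and $1-s^2$. A product of signs is the sign of the product. So, after multiplication by a power of two of size $\Oh_\kappa(1)$, each test is an integer combination of functions $\sign P(\xi)$ with degrees, coefficients, and number of terms $\Oh_\kappa(1)$. At integer points,
\[\sign P=[P>0]-[-P>0]\qquad\text{and}\qquad-[P>0]=[1-P>0]-1.\]
Thus a positive multiple of $-\Pi$ equals $\sum_{i=1}^m[P_i>0]-t$ for a multiset of polynomials of small cardinality $m$. This is the required instance. Its numbers are obtained by evaluating polynomials of size $\Oh_\kappa(1)$ at input numbers and small numbers, which proves the last assertion.
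\end{proof}

Next we make the polynomials linear. Soundness over all real points will be needed in Sections~\ref{sec:hard} and~\ref{sec:long}.

\begin{lemma}\label{lem:linear}
From an instance of \LP one can compute, in time $\Oh_\kappa(N^{\Oh(1)})$, integer affine forms $L_1,\dots,L_{m'}$ in $K'=\Oh_\kappa(1)$ variables and integers $H\ge1$ and $1\le t'\le m'$ with the following properties.
\begin{itemize}
\item For a yes-instance, some integer $y\in[-H,H]^{K'}$ has $L_i(y)\ge1$ for at least $t'$ indices.
\item For a no-instance, every real $y$ has $L_i(y)>0$ for fewer than $t'$ indices.
\end{itemize}
If all input numbers are short, so are all output numbers.
\end{lemma}

\begin{proof}
Let $\delta\ge1$ bound the degrees and let $A\ge1$ bound the absolute values in $\cL$. Put $H=A^\delta$, $\Lambda=4(A+1)(H+1)$, and $C=A+\Lambda+1$. Let $Q\ge2$ be an integer that is at least $2C^\delta$ times the sum of the absolute values of the coefficients of each $P_i$.

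Take a variable $y_\mu$ for each non-constant monomial $\mu$ of degree at most $\delta$, and write $y_j$ for $y_{\xi_j}$. Replacing monomials by variables turns $P_i$ into an affine form $\tilde P_i$. For each $\mu$ of degree at least two, fix a factorization $\mu=\xi_j\mu'$. For $\alpha\in\cL$ define
\[R_{\xi_j,\alpha}=y_j-\alpha,\qquad R_{\mu,\alpha}=y_\mu-\alpha y_{\mu'}+\Lambda(y_j-\alpha).\]
We use three groups of forms:
\begin{enumerate}
\item the $m$ forms $2\tilde P_i-1$;
\item the forms $1\pm QR_{\mu,\alpha}$ for all $\mu$ and $\alpha$, each repeated $m+1$ times;
\item the forms $H+1\pm y_\mu$, each repeated more times than the first two groups have forms.
\end{enumerate}
Let $t'$ be the size of the third group plus $(m+1)K'(|\cL|+1)+t$. At least one of the two forms $1\pm QR_{\mu,\alpha}$ is always positive, and both are positive exactly when $|R_{\mu,\alpha}|<1/Q$. If $\xi$ is a solution, then the integer point $y_\mu=\mu(\xi)$ makes at least $t'$ forms positive.

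Conversely, let a real $y$ make $t'$ forms positive. All forms of the third group are then positive, so $|y_\mu|<H+1$. By the choice of $\Lambda$, the inequality $|R_{\mu,\alpha}|<1/Q$ now implies $|y_j-\alpha|<1/2$. It therefore holds for at most one $\alpha$ for each $\mu$. To reach $t'$, it must hold for exactly one $\alpha$ for each $\mu$, and $t$ forms of the first group must be positive.

Let $\xi_j\in\cL$ be the integer nearest to $y_j$. Then $|y_j-\xi_j|<1/Q$ and
\[|y_\mu-\mu(\xi)|\le A\,|y_{\mu'}-\mu'(\xi)|+(\Lambda+1)/Q.\]
By induction, $|y_\mu-\mu(\xi)|\le C^{\deg\mu}/Q$. Hence $|\tilde P_i(y)-P_i(\xi)|\le1/2$, and $2\tilde P_i(y)-1>0$ implies $P_i(\xi)>0$. So $\xi$ is a solution.
\end{proof}

The remaining obstacle is that a linear inequality in many bits is far from being a clause. We overcome it by approximating characters. Partition $\nu$ Boolean variables into $\lceil\nu/b\rceil$ blocks of size at most $b$. A \emph{box} is a conjunction of conditions each of which depends on a single block.

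\begin{lemma}\label{lem:boxes}
Let $B$ be as in Lemma~\ref{lem:tail} and $b=\kappa\log B$. For every $\theta\in\Q^\nu$, the function $\chi(\langle\theta,u\rangle)$ on $\{0,1\}^\nu$ is uniformly within $2^{-\nu}$ of a linear combination of at most $B\cdot4^{\nu/\kappa}$ boxes with coefficients of modulus at most $1$.
\end{lemma}

\begin{proof}
Write $\theta_j=g_j/B+\eta_j$ with $g_j\in\Z$ and $|\eta_j|\le1/(2B)$. Then $\epsilon_j=\chi(\eta_j)-1$ has modulus at most $4/B$, and
\[\chi(\langle\theta,u\rangle)=\chi(\langle g,u\rangle/B)\prod_j(1+\epsilon_ju_j)=\chi(\langle g,u\rangle/B)\sum_S\prod_{j\in S}\epsilon_ju_j.\]
By Lemma~\ref{lem:tail}, dropping the sets with $|S|>\gamma\nu$ costs at most $2^{-\nu}$ and leaves at most $2^{\nu/\kappa}$ sets. The factor $\chi(\langle g,u\rangle/B)$ is determined by the residues of $\sum_{j\in I}g_ju_j$ modulo $B$ over the blocks $I$. There are $B^{\lceil\nu/b\rceil}\le B\cdot2^{\nu/\kappa}$ choices of residues. Fixing the residues and requiring $u_j=1$ for $j\in S$ defines a box.
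\end{proof}

The proof is constructive. Each box is found, and its coefficient is computed to any required number of bits, in polynomial time.

\begin{theorem}\label{thm:alg}
\Sel parameterized by $\ell+\beta$ has a deterministic many-one FPT reduction to \LMS. So does \LP with short numbers.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:list} and~\ref{lem:linear}. Write the coordinates of $y$ in binary, in a range containing $[-H,H]$, using $\nu=\Oh_\kappa(\log N)$ bits $u_1,\dots,u_\nu$ in total. The form $L_i$ fails to be positive exactly when $1-L_i\ge1$. So we have a small number of affine forms $\lambda$ on $\{0,1\}^\nu$ with short integer coefficients. We must decide whether some $u$ satisfies at most $t$ of the inequalities $\lambda(u)\ge1$, for a given $t$.

\begin{claim}\label{cl:eq}
For each such $\lambda$ one can compute a small number of affine forms with short integer coefficients, of which exactly one vanishes at $u$ if $\lambda(u)\ge1$ and none vanishes otherwise.
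\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:eq}]
Obtain $\lambda^{(g)}$ from $\lambda$ by replacing each coefficient $c$, including the constant term, by $\lfloor c/2^g\rfloor$. For some $G=\Oh_\kappa(\log N)$ all coefficients of $\lambda^{(G)}$ are $0$ or $-1$, so $\lambda^{(G)}\le0$. Moreover,
\[0\le\lambda^{(g)}-2\lambda^{(g+1)}\le\nu+1,\]
so $\lambda^{(g+1)}\ge1$ implies $\lambda^{(g)}\ge1$. Hence $\lambda(u)\ge1$ if and only if $\lambda^{(g)}(u)\ge1$ and $\lambda^{(g+1)}(u)\le0$ for some $g<G$, and this $g$ is unique. The two values then lie in $[1,\nu+1]$ and $[-\nu-1,0]$, respectively.

For every $g<G$ and all integers $\alpha,\alpha'$ in these two ranges, output the form $(\lambda^{(g)}-\alpha)+\Lambda(\lambda^{(g+1)}-\alpha')$. Here $\Lambda$ is a short integer exceeding $|\lambda^{(g)}-\alpha|$ everywhere, so the form vanishes exactly when both brackets do.
\end{proof}

Let $\lambda_1,\dots,\lambda_m$ be all the forms produced by the claim. We must decide whether
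\[F(u)=\sum_{i=1}^m[\lambda_i(u)=0]\]
is at most $t$ for some $u$. For a prime $p$, let
\[F_p(u)=\sum_{i=1}^m[p\text{ divides }\lambda_i(u)]=\frac1p\sum_{i=1}^m\sum_{h=0}^{p-1}\chi\big(h\lambda_i(u)/p\big).\]
Always $F_p\ge F$. For a fixed $u$, the non-zero values $\lambda_i(u)$ have $\Oh_\kappa(m\log N)$ prime factors in total. Let $\mathcal P$ consist of the first $2^J$ primes, where $2^J\ge2$ is small and exceeds this bound. Then every $u$ has some $p\in\mathcal P$ with $F_p(u)=F(u)$. Therefore
\[\min_uF(u)=\min_{p\in\mathcal P}\min_uF_p(u).\]
Since the prime may depend on $u$, small primes suffice.

Increase $N$ to a power of two that is at least $8m$. Increase $\kappa$ and add dummy variables so that $\nu=\kappa\log N$. Apply Lemma~\ref{lem:boxes} to each character in $F_p$ and take real parts. This approximates $F_p$ within $m2^{-\nu}\le1/8$ by a combination of at most $T$ boxes, where $T$ is small and the same for all $p$. Round each coefficient to a multiple of $1/(8T)$, with error at most $1/(8T)$. We obtain a combination $G_p$ of boxes with small integer coefficients such that $|G_p/(8T)-F_p|\le1/4$. Thus
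\[F_p(u)\le t\quad\Longleftrightarrow\quad G_p(u)\le8Tt+4T.\]

It remains to write a formula. For each block, take one Boolean variable for each of the at most $2^b$ assignments to the block. Add \emph{hard} clauses saying that exactly one of these variables is true. A box is now a conjunction of negative literals, one for each forbidden assignment to a block. Take $J$ further variables that select a prime in $\mathcal P$. Then $G=\sum_p[p\text{ is selected}]\,G_p$ is an integer combination of conjunctions of literals. We remove negative coefficients by the identity
\[-l_1\cdots l_q=-1+\sum_{j=1}^ql_1\cdots l_{j-1}(1-l_j).\]
Now $G$ equals a constant plus the number of true conjunctions in a multiset of small cardinality. Negate each conjunction to get a \emph{soft} clause, and repeat each hard clause more times than there are soft clauses.

An optimal assignment satisfies all hard clauses, and the number of soft clauses it falsifies is $\min G$ minus the constant. The formula has small length and at most $2^b\lceil\nu/b\rceil+J=\Oh_\kappa(\log N)$ variables, so it is an instance of \LMS with parameter $\Oh_\kappa(1)$.
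\end{proof}

\begin{corollary}\label{cor:pca}
If \MS is subexponential, then \PCAO can be solved exactly in time $f(d,\beta)N^{\Oh(1)}$ for a computable $f$.
\end{corollary}

\begin{proof}
Let $m_1,\dots,m_n$ be the rows of $M$. The squared distance from $m_i$ to a subspace is $m_iPm_i^T$, where $P$ is the projection onto its orthogonal complement. Take $x=(P,\vartheta,i_0)$ and $a_i=(m_i,i)$. \emph{Select} row $i$ if $m_iPm_i^T<\vartheta$, or if $m_iPm_i^T=\vartheta$ and $i\le i_0$. For every $P$, some $\vartheta$ and $i_0$ select exactly $n-k$ closest rows.

With the weights $1$ and $m_{ip}m_{iq}$, the sums give the number $S_0$ of selected rows and their second moments $S_{pq}$. Let $\Psi$ say that $P=P^T=P^2$, that $P$ has trace $d-r$, that $S_0\ge n-k$, and that $c_2\sum_{p,q}P_{pq}S_{pq}\le c_1$. By Theorem~\ref{thm:alg} and Proposition~\ref{prop:mini}, we can decide in FPT time whether $\Opt\le c_1/c_2$ for short integers $c_1$ and $c_2>0$.

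The cost of a fixed set of rows is the sum of the $d-r$ smallest eigenvalues of their second moment matrix. It is an algebraic integer of degree at most $d!$ whose conjugates lie in $[0,\|M\|_F^2]$. Taking the norm of a difference shows that two distinct costs differ by at least
\begin{equation}\label{eq:sep}
\Delta=(1+\|M\|_F^2)^{-(d!)^2}.
\end{equation}
As $1/\Delta$ is short, binary search finds a rational $\tau$ with $\Opt\le\tau<\Opt+\Delta$. Now repeat the following step $k$ times: delete a row, and decrease $k$ by one, choosing the row so that the optimum stays at most $\tau$. The deleted rows form an optimal set of outliers.
\end{proof}

\section{MaxSAT lower bound}\label{sec:hard}

We now reduce \LMS to \RSR. The first task is to pack the Boolean variables into a bounded number of small integers in such a way that clauses can be evaluated by linear equations in these integers.

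Let $\gamma$ and $B$ be as in Lemma~\ref{lem:tail}. Suppose $\nu=Kb$, index the variables as $u_{l,j}$ with $1\le l\le K$ and $0\le j<b$, and put
\[W=B^b,\qquad X_l(u)=\sum_{j=0}^{b-1}u_{l,j}B^j.\]
The map $u\mapsto X(u)$ is a bijection onto $\cD^K$, where $\cD$ is the set of non-negative integers below $W$ whose digits in base $B$ are $0$ or $1$.

\begin{lemma}\label{lem:words}
For every $\theta\in\Q^\nu$, the function $\chi(\langle\theta,u\rangle)$ is uniformly within $2^{-\nu}$ of a linear combination of at most $2^{\nu/\kappa}$ functions $\chi(\langle A,X(u)\rangle/W)$, with $A\in\{0,\dots,W-1\}^K$ and coefficients of modulus at most $1$.
\end{lemma}

\begin{proof}
Write $A_l=\sum_{j=0}^{b-1}a_{l,j}B^{b-1-j}$ with digits $0\le a_{l,j}<B$. Then
\[\chi\big(\langle A,X(u)\rangle/W\big)=\prod_{l,j}\chi(\psi_{l,j}u_{l,j}),\qquad\psi_{l,j}=\frac{a_{l,j}}{B}+\frac{a_{l,j+1}}{B^2}+\dots+\frac{a_{l,b-1}}{B^{b-j}}.\]
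Once the digits $a_{l,j'}$ with $j'>j$ are fixed, the $B$ choices of $a_{l,j}$ give equally spaced values of $\psi_{l,j}$ modulo $1$. One of them, say $\psi$, is within $1/(2B)$ of $\theta_{l,j}$ modulo $1$. As $B$ is even, $\psi+\frac12$ is another. For $u\in\{0,1\}$ and $\eta=\theta_{l,j}-\psi$,
\[\chi(\theta_{l,j}u)=\frac{1+\chi(\eta)}2\,\chi(\psi u)+\frac{1-\chi(\eta)}2\,\chi\big((\psi+\tfrac12)u\big).\]
The first coefficient has modulus at most $1$, and the second at most $4/B$.

For each $l$, apply this identity for $j=b-1,\dots,0$ in turn, separately in every term obtained so far. Later choices of digits do not affect the values $\psi_{l,j}$ already chosen. We get an exact expansion
\[\chi(\langle\theta,u\rangle)=\sum_Sc_S\,\chi\big(\langle A_S,X(u)\rangle/W\big),\qquad|c_S|\le(4/B)^{|S|},\]
where $S$ is the set of positions at which the second summand was taken. Keep the terms with $|S|\le\gamma\nu$ and apply Lemma~\ref{lem:tail}.
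\end{proof}

Again each term is computable in polynomial time. We also need points in general position with small coordinates. The following construction is folklore.

\begin{lemma}\label{lem:gp}
Given $z$ and $e$, one can compute $z$ vectors in $\{0,\dots,2z\}^e$ such that any at most $e$ of them are linearly independent.
\end{lemma}
\begin{proof}
Take a prime $p\in(z,2z]$ and reduce the vectors $(1,j,\dots,j^{e-1})$, $1\le j\le z$, modulo $p$. The relevant Vandermonde determinants are non-zero modulo $p$, hence non-zero.
\end{proof}

\begin{theorem}\label{thm:hard}
\LMS has a deterministic many-one FPT reduction to \RSR parameterized by $d$. The matrices produced have entries of absolute value at most $n$, and $k\le n/100$.
\end{theorem}

\begin{proof}
Consider a formula with $m_0$ clauses and at most $\kappa\log N$ variables, with target $t_0$. Pad it so that $N\ge8m_0$. Put $b=\lceil\log N/\log B\rceil$ and $K=\kappa\log B$, and add dummy variables so that $\nu=Kb$. Then $2^{\nu/\kappa}=W\le BN$ and $2^{-\nu}\le1/N$.

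\begin{claim}\label{cl:grid}
One can compute a small number $m$ of equations $\langle A,X\rangle=y$ with small integer coefficients, and an integer $t$, such that the formula is a yes-instance if and only if some $X\in\cD^K$ satisfies at least $t$ of the equations.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:grid}]
The number $n_j(u)$ of distinct true literals in clause $j$ is an affine function of $u$ with values below $q=2\nu+1$. So the number of satisfied clauses is
\[s(u)=m_0-\frac1q\sum_{j=1}^{m_0}\sum_{h=0}^{q-1}\chi\big(hn_j(u)/q\big).\]
By Lemma~\ref{lem:words}, $s(u)-m_0$ is within $1/8$ of a sum $\sum_{i=1}^T\operatorname{Re}\big(c_i\chi(\langle A_i,X(u)\rangle/W)\big)$ with $T$ small and $|c_i|\le1$. For each integer $0\le y\le KW^2$, compute an integer $g_i(y)$ within $1$ of $8T\big(2+\operatorname{Re}(c_i\chi(y/W))\big)$. It is positive and small. Write down $g_i(y)$ copies of the equation $\langle A_i,X\rangle=y$.

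The point $X(u)$ satisfies $\sum_ig_i(\langle A_i,X(u)\rangle)$ equations, and this number is within $2T$ of $16T^2+8T(s(u)-m_0)$. Take $t=16T^2+8T(t_0-m_0)-4T$.
\end{proof}

We may assume $1\le t\le m$, since otherwise the answer is known. It is tempting to regard each equation as a point and $X$ as a hyperplane. This fails, because a hyperplane that corresponds to a solution at infinity contains whole families of parallel equations. The following construction excludes such subspaces.

Let $\rho=K+1$, $d=\rho+\rho^2$, and $r=\rho^2-1=K(\rho+1)$. We work in $\R^\rho\oplus\R^{\rho^2}$, with $e_0,\dots,e_K$ the standard basis of the first summand. By Lemma~\ref{lem:gp}, choose $\rho$ vectors in the second summand for each pair $(l,y)\in\{1,\dots,K\}\times\cD$, so that any at most $\rho^2$ of all the chosen vectors are independent. The \emph{atom} $V_{l,y}$ is spanned by these $\rho$ vectors together with $e_l+ye_0$.

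A \emph{link} is an unordered pair of atoms $V_{l,y},V_{l',y'}$ with $l\ne l'$. It spans a space of dimension $2\rho+2$. Let $\Lambda$ be $2\rho+2$ times the number of links, and let $Z=\Lambda(m+1)$. The matrix $M$ has two kinds of rows.
\begin{itemize}
\item Each link contributes $Z$ vectors of its span, any $2\rho+2$ of which are independent. Their coordinates in the given basis of the span are taken from Lemma~\ref{lem:gp}.
\item Each of the $m$ equations $\langle A,X\rangle=y$ contributes $\Lambda$ copies of $ye_0+\sum_lA_le_l$.
\end{itemize}
Set $h=\binom K2Z+\Lambda t$ and $k=n-h$. For $X\in\cD^K$, let $U_X=\sum_lV_{l,X_l}$. This space has dimension $r$ and meets the first summand in the span of the vectors $e_l+X_le_0$. Hence it contains $ye_0+\sum_lA_le_l$ exactly when $\langle A,X\rangle=y$.

\begin{claim}\label{cl:rsr}
Some subspace of dimension $r$ contains $h$ rows of $M$ if and only if some $X\in\cD^K$ satisfies $t$ equations.
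\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:rsr}]
If $X$ satisfies $t$ equations, then $U_X$ contains their $\Lambda t$ rows and the rows of $\binom K2$ links.

Conversely, let $U$ have dimension $r$ and contain $h$ rows. Call a link \emph{full} if $U$ contains its span. Any other link has at most $2\rho+1$ rows in $U$, so these links contribute fewer than $\Lambda$ rows in total. The equations contribute at most $\Lambda m$ rows. Together this is less than $Z$, so at least $\binom K2$ links are full.

Any $K+1$ atoms span a space of dimension at least $\rho^2>r$, so $U$ contains at most $K$ atoms. It follows that exactly $\binom K2$ links are full, and that $U$ contains exactly $K$ atoms, with distinct indices $l$. Thus $U\supseteq U_X$ for some $X\in\cD^K$, and $U=U_X$ by dimension. If $X$ satisfies $t'$ equations, counting rows gives $\Lambda t'+\Lambda>\Lambda t$. Hence $t'\ge t$.
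\end{proof}

The number of rows and all entries are small, and $d$ depends only on $\kappa$. Finally, append zero rows, keeping $k$ fixed, until $n\ge100k$ and $n$ bounds all entries. This does not change the optimum.
\end{proof}

We can now state the equivalence. The \emph{halfspace depth} of the origin with respect to a multiset of points is the least number of points in a closed halfspace containing the origin. \emph{Least trimmed squares} asks whether, for some $x\in\R^d$, the sum of the $h$ smallest values $(\langle a_i,x\rangle-b_i)^2$ is at most a given rational threshold.

\begin{corollary}\label{cor:equiv}
The following statements are equivalent.
\begin{enumerate}
\item \MS is subexponential.
\item \PCAO can be solved exactly in FPT time with parameter $d+\beta$.
\item On matrices with entries of absolute value at most $n$, and with $k\le n/100$, \PCAO can be approximated within some finite ratio in FPT time with parameter $d$.
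\item \Sel is FPT with parameter $\ell+\beta$.
\item Halfspace depth is FPT with parameter $d+\beta$.
\item Least trimmed squares is FPT with parameter $d+\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Corollary~\ref{cor:pca} gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate. An approximation algorithm decides whether $\Opt=0$, so Theorem~\ref{thm:hard} and Proposition~\ref{prop:mini} give $3\Rightarrow1$. Theorem~\ref{thm:alg} gives $1\Rightarrow4$, and the proof of Corollary~\ref{cor:pca} gives $4\Rightarrow2$. The problems in statements 5 and 6 are cases of \Sel, the latter by the selection rule from that proof.

For $5\Rightarrow4$, apply Lemmas~\ref{lem:list} and~\ref{lem:linear}. Represent each form $L_i(y)=\langle a_i,y\rangle+c_i$ by the point $(a_i,c_i)$, and add $m'+1$ copies of $(0,1)$. An open halfspace bounded by a hyperplane through the origin that contains the most points must contain $(0,1)$. Hence the depth of the origin is
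\begin{equation}\label{eq:depth}
m'-\max_y\,|\{i:L_i(y)>0\}|.
\end{equation}

For $6\Rightarrow1$, add to the equations of Claim~\ref{cl:grid} another $m+1$ copies of $X_l=y$ for every $l$ and every $y\in\cD$. A real $X$ satisfies $h=K(m+1)+t$ equations exactly when it lies in $\cD^K$ and satisfies $t$ of the original ones. So the trimmed optimum is zero exactly for yes-instances.
\end{proof}

\textsc{Clique} reduces to \LMS: encode each vertex of the clique in binary and forbid non-edges by clauses. So all six statements fail unless $\mathsf{FPT}=\mathsf{W}[1]$. The equivalence also says what a proof of membership in W[1] would require. By Theorem~\ref{thm:hard}, it would place CNF-SAT parameterized by $\lceil\nu/\log N\rceil$ in W[1]. This problem underlies the class M[2]~\cite{FG}, and no such containment is known.

\section{Unbounded precision}\label{sec:long}

In this section the entries are arbitrary integers written in binary, and $\beta$ is not a parameter. By scaling, this covers all rational inputs. For the zero-error problem, both the precision and the dimension can be reduced by hashing.

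\begin{theorem}\label{thm:rsr}
\RSR has a randomized algorithm with running time $f(r)N^{\Oh(1)}$ if and only if \MS has a randomized subexponential algorithm.
\end{theorem}

\begin{proof}
The forward direction is Theorem~\ref{thm:hard}. For the converse, let $\kappa=r+1$ and assume that $r<d$ and that $N$ is sufficiently large. For each of the at most $N^{r+1}$ independent sets of $r+1$ rows, fix a non-zero maximal minor. Each has $\Oh(N)$ bits. So with probability at least $9/10$, a random prime $p\in[N^{r+4},2N^{r+4}]$ divides none of them.

Choose a uniformly random $d\times(r+1)$ matrix $G$ over $\mathbb F_p$, and let $a_i=m_iG$. Each of these sets becomes dependent with probability at most $(r+1)/p$. By a union bound, with probability at least $4/5$ overall, the following holds for every set of rows: it has rank at most $r$ over $\Q$ if and only if its image lies in a hyperplane of $\mathbb F_p^{r+1}$.

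We must therefore find $v\ne0$ with $\langle a_i,v\rangle=0$ in $\mathbb F_p$ for $n-k$ indices $i$. Try each coordinate of $v$ as one that equals $1$, and write the others in base $N$ with $r+5$ digits each. Let $\xi$ be the vector of digits and $\cL=\{0,\dots,N-1\}$. Then $\langle a_i,v\rangle\equiv\lambda_i(\xi)\pmod p$ for an affine form $\lambda_i$ with coefficients in $\{0,\dots,p-1\}$, and $0\le\lambda_i(\xi)\le Jp$ for some $J=\Oh_\kappa(N)$.

Of the polynomials $1-(\lambda_i(\xi)-jp)^2$ with $0\le j\le J$, exactly one is positive if $p$ divides $\lambda_i(\xi)$, and none is positive otherwise. This gives $r+1$ instances of \LP with short numbers. We solve them by Theorem~\ref{thm:alg} and Proposition~\ref{prop:mini}, amplifying the success probability of each call.
\end{proof}

For the general problem we do not know how to hash long numbers. Completeness nevertheless survives for approximation schemes.

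\begin{theorem}\label{thm:long}
On inputs of unrestricted precision, the following statements are equivalent.
\begin{enumerate}
\item $\Opt(M,r,k)$ can be $(1+\varepsilon)$-approximated in time $f(d)(N/\varepsilon)^{\Oh(1)}$.
\item Halfspace depth is FPT with parameter $d$.
\item \Cnt is FPT with parameter $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Halfspace depth is a case of \Cnt, so $3\Rightarrow2$. Lemmas~\ref{lem:list} and~\ref{lem:linear} apply to \Cnt with numbers of any length, so~\eqref{eq:depth} gives $2\Rightarrow3$.

\medskip
For $3\Rightarrow1$, assume that $1/\varepsilon$ is an integer. Testing $\Opt=0$ is an instance of \Cnt. Otherwise $2^{-\Oh_d(N)}\le\Opt\le2^{\Oh(N)}$ by~\eqref{eq:sep}. Given a rational $\tau>0$, put $\delta=\varepsilon\tau/n$ and $J=n/\varepsilon+1$. Use one input vector for each pair $(i,j)$ with $1\le i\le n$ and $1\le j\le J$, encoding $m_i$, $i$, $j$, and $\delta$. Select rows as in Corollary~\ref{cor:pca}. Ask whether at least $n-k$ rows can be selected so that at most $n/\varepsilon$ pairs $(i,j)$ have $i$ selected and $m_iPm_i^T\ge j\delta$.

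If $\Opt\le\tau$, the answer is yes. If the answer is yes, then no selected row is counted for all $J$ values of $j$, so the cost is at most $(n/\varepsilon+n)\delta=(1+\varepsilon)\tau$. Trying the powers of $1+\varepsilon$ as values of $\tau$ gives a $(1+\varepsilon)^2$-approximation, which suffices after rescaling $\varepsilon$.

\medskip
For $1\Rightarrow3$, apply Lemmas~\ref{lem:list} and~\ref{lem:linear}, and drop the primes from $K'$, $m'$, and $t'$. Let $R\ge1$ be an integer bounding all $|L_i|$ on $[-H,H]^K$. We imitate the step function $[s>0]$ by truncated parabolas at all scales. Put $Q=45m$ and $c_j=(1+1/Q)^j$, and define
\[\psi(s)=\sum_{j\in\Z:\ 1/2\le c_j\le2R}\max\big\{0,\,1-4(s/c_j-1)^2\big\},\qquad\Gamma=\psi(1).\]
The sum has $\Oh(Q\log(2R))$ terms, which is a small number.

\begin{claim}\label{cl:step}
We have $\Gamma\ge18m$. Moreover, $\psi(s)=0$ for $s\le0$, $\psi(s)\le\Gamma+4$ for all $s$, and $\psi(s)\ge\Gamma-4$ for $1\le s\le R$.
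\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:step}]
A term is non-zero only if $1/2<s/c_j<3/2$. The function $h(z)=\max\{0,1-4(e^z-1)^2\}$ has total variation $2$ and integral at least $4/9$. Let $\omega=\ln(1+1/Q)\le1/Q$. For $s>0$, the sum of $h(\ln s-j\omega)$ over all $j\in\Z$ is within $2$ of $\omega^{-1}\int h$, and this number is at least $20m$. The sum is an upper bound on $\psi(s)$, and it equals $\psi(s)$ for $1\le s\le R$.
\end{proof}

Let $\varrho_1,\dots,\varrho_T$ be all the rational affine forms $2(L_i/c_j-1)$, and put
\[\Phi(y)=\sum_{g=1}^T\min\{1,\varrho_g(y)^2\}=T-\sum_{i=1}^m\psi(L_i(y)),\qquad\tau=T-t(\Gamma-4).\]
For a yes-instance, $\Phi(y)\le\tau$ for some $y\in[-H,H]^K$. For a no-instance, every real $y$ has $\Phi(y)\ge T-(t-1)(\Gamma+4)\ge\tau+10$.

Set $d=K+1$, $r=K$, $k=T$, $\eta=1/((T+1)KH)$, and $Z=(T+10)/\eta$. The matrix has the following rows:
\begin{itemize}
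\item the row $(Za,c)$ for each of the $T$ forms $\varrho_g(y)=\langle a,y\rangle+c$;
\item $T$ copies of $(0,1)$;
\item $T+1$ copies of $(Z\eta e_l,0)$ for each standard basis vector $e_l$ of $\R^K$.
\end{itemize}
Their squared distances to the hyperplane with normal $(y/Z,1)$ are $\varrho_g(y)^2$, $1$, and $\eta^2y_l^2$, each divided by $1+\|y\|^2/Z^2$. Before this division, the $T$ smallest values among the first $2T$ rows sum to $\Phi(y)$. So for a yes-instance,
\[\Opt\le\tau+(T+1)K\eta^2H^2\le\tau+1.\]

Deleting any $T$ rows leaves at least $T$ of the first $2T$ rows and at least one copy of each $(Z\eta e_l,0)$. So for a no-instance, the hyperplane with normal $(y/Z,1)$ costs at least
\[\frac{\Phi(y)+\eta^2\|y\|^2}{1+\|y\|^2/Z^2}\ge\min\{\Phi(y),\,\eta^2Z^2\}\ge\tau+10.\]
A hyperplane whose normal has last coordinate zero costs at least $\eta^2Z^2\ge\tau+10$. Since $\tau\le T$, an approximation with $\varepsilon=1/(T+1)$ distinguishes the two cases. The matrix has small total bit length, also after clearing denominators, which completes the proof.
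\end{proof}

\end{document}
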